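\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gin}{g_{\mathrm{in}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\title{The voltage-conductance kinetic equation: spike times and the optimal
rate of exponential ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of the linear voltage-conductance equation converge exponentially to
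the steady state, by a theorem of Dou, Kong, Xu and Zhou. We determine the best
exponent, up to multiplicative constants, for every mean input and every noise
intensity $a$. We also find its exact asymptotics as $a\to0$. It has an
explicit positive limit below the firing threshold, behaves like a multiple of
$|\log a|^{-3}$ at the threshold, and like an explicit multiple of $a$ above it.
The proofs combine minorization estimates that are uniform in the parameters
with a spectral analysis of the spike times.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification:} 35B40, 35Q84,
37A25, 60K15, 92B20}

\section{Introduction}

The voltage-conductance equation of \cite{Cai04,Cai06} describes the density
$p(t,v,g)$ of neurons with voltage $v$ and conductance $g$. With the reset and
firing potentials normalized to $0$ and $1$, its linear form is
\begin{equation}\label{pde}
\partial_tp+\partial_v(Jp)=\partial_g((g-\gin)p)+a\,\partial_{gg}p,\qquad
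J(v,g)=-g_Lv+g(V_E-v),
\end{equation}
for $0<v<1$ and $g>0$. There is no flux through $g=0$. The flux leaving at $v=1$
is reinjected at $v=0$, and it vanishes when $g\le g_F:=g_L/(V_E-1)$. The
constants $g_L>0$ and $V_E>1$ describe the cell and are fixed throughout. The
mean input $\gin>0$ and the noise intensity $a>0$ describe what the cell
receives. In the network model they depend on the firing rate, so their whole
range is of interest.

The analysis of \eqref{pde} began with \cite{PS}, and convergence to the steady
state was proved in \cite{DPSZ}. Dou, Kong, Xu and Zhou \cite{DKXZ} constructed a
Markov process whose law $\mu_t$ solves \eqref{pde} weakly. They showed that its
invariant measure $\mu_\infty$ satisfies
\begin{equation}\label{erg}
\|\mu_t-\mu_\infty\|_\beta\le Ce^{-\lambda t}\|\mu_0-\mu_\infty\|_\beta,\qquad
\|\mu\|_\beta=\int(1+\beta(g-1)^2)\,d|\mu|,
\end{equation}
for some $C,\lambda,\beta>0$. Fonte S\'anchez and Mischler \cite{FM} then
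obtained exponential decay in weighted $L^p$ spaces with constructive constants.
For the nonlinear equation we refer to \cite{FM,FMS} and the survey \cite{CR}.
These results do not identify the size of the best exponent, or its dependence
on $\gin$ and $a$.

The difficulty is that relaxation has different causes for different parameters.
Below the threshold $g_F$, the voltage is attracted to a rest value. Above it,
the neuron oscillates and only the noise can erase its phase. Near it, a long
and almost deterministic climb alternates with a random wait for the next spike.

Let $\lambda_*=\lambda_*(\gin,a)$ be the supremum of the $\lambda$ for which
\eqref{erg} holds for all $\mu_0$ with some $C$. It does not depend on $\beta$.
It is also the exact rate of convergence in unweighted total variation from a
suitable point mass (Lemma~\ref{lem:eig}). Put
\[
\delta=\gin-g_F,\qquad \alpha=g_L+g_F,\qquad \gamma=g_L+\gin,
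\]
\[
L=\log\Big(e+\frac1{\max\{\delta,\sqrt a\}}\Big),\qquad
S=\begin{cases}
\min\Big\{1,\dfrac{\sqrt a}{\min\{\delta,1\}}\Big\},&\delta>0,\\[3mm]
\exp\Big(\dfrac{\alpha+1}{\alpha}\,\dfrac{\delta^2}{2a}\Big),&\delta\le0.
\end{cases}
\]

\begin{theorem}[Main result]\label{thm:main}
There are $c,C>0$, depending only on $g_L$ and $V_E$, such that for all $\gin>0$
and all $a>0$,
\[
c\Lambda\le\lambda_*\le C\Lambda,\qquad
\Lambda:=\min\Big\{1,\ \frac1L\log\Big(1+\frac{S^2}{L^2}\Big)\Big\}.
\]
\end{theorem}

In particular $\lambda_*\ge c\min\{1,a\}$ whatever the input, and this is sharp
for $\gin\ge g_F+1$. For small $a$, the rate is of order one precisely when
$g_F-\gin$ is at least of order $\sqrt{a|\log a|}$.

We also obtain the leading constants at small noise. Let $Y^{\rm st}$ be the
stationary centered Ornstein--Uhlenbeck (OU) process with covariance
$e^{-|t-s|}$, and set
\begin{equation}\label{defZ}
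Z_t=\int_{-\infty}^te^{-\alpha(t-s)}Y^{\rm st}_s\,ds,\qquad
\Theta_\kappa=\inf\{t\in\R:\ Z_t\ge e^{-\alpha t}-\kappa/\alpha\}.
\end{equation}

\begin{theorem}[Small noise]\label{thm:small}
Let $a\to0$.
\begin{enumerate}
\item[(i)] If $0<\gin<g_F$ is fixed, then $\lambda_*\to\min\{1,g_L+\gin\}$.
\item[(ii)] If $(\gin-g_F)/\sqrt a\to\kappa\in\R$, then
$|\log a|^3\lambda_*\to16\pi^2\alpha^3\Var\Theta_\kappa\in(0,\infty)$.
\item[(iii)] If $\gin>g_F$ is fixed, then
\[
\frac{\lambda_*}{a}\to\omega^2\bigg(\frac{(1+j)^2}{\gamma^2}
+\sum_{k\ge1}\frac{2j^2}{(\gamma^2+k^2\omega^2)(1+k^2\omega^2)}\bigg),
\]
where $T=\gamma^{-1}\log\frac{\alpha\gin}{g_L\delta}$ is the noiseless firing
period, $\omega=2\pi/T$ and $j=g_F/(\gin\delta T)$.
\end{enumerate}
\end{theorem}

We use the process of \cite{DKXZ}, as well as their idea of proving minorization
by steering the conductance. For renewal neurons, the link between relaxation
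rates and the Laplace transform of the interspike interval is familiar in
computational neuroscience, together with its approximation by two cumulants
\cite{SC,PGS}. See \cite{FVM} for the spectral theory of a related population
model, and \cite{SL} for weak noise expansions by phase response curves. Our
spike times are not a renewal process, and the estimates must be uniform. We
treat them by Nagaev's perturbation method in weighted spaces, as developed for
instance in \cite{KM}. That method no longer applies when spikes are rare. There
we locate a slow mode by showing that a certain analytic function must vanish.

Section~\ref{sec:process} recalls the process and gives a spectral description
of $\lambda_*$. Section~\ref{sec:minor} contains the minorization estimates, and
Section~\ref{sec:spikes} the estimates on spike times. The two theorems are
proved in Sections~\ref{sec:rate} and~\ref{sec:small}, and
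Section~\ref{sec:concl} lists what remains open. Appendix~\ref{app} collects
some Gaussian estimates.

From now on we write
\[
b=\gin,\qquad \eps=\sqrt a,\qquad \kappa=\delta/\eps .
\]
Unless stated otherwise, $c,C$ and the constants in $O(\cdot)$ and $\asymp$ do
not depend on $(b,\eps)$. For a weight $W\ge1$, $\cB_W$ is the Banach space of
complex Borel functions with norm $\sup|\varphi|/W$.

\section{Probabilistic formulation: the process and its spectrum}
\label{sec:process}

\subsection{The associated process}

In the process of \cite{DKXZ}, the voltage solves $V'=J(V,G)$ and is reset to
$0$ when it reaches $1$. This happens at the spike times
$\tau=\tau_1<\tau_2<\cdots$, and we put $\tau_0=0$. The conductance is
$G=b+\eps Y$, where $Y$ solves $dY=-Y\,dt+\sqrt2\,dB$ with reflection at
$-b/\eps$. The variable $U=-\log(1-V/V_E)$ lies in $[0,\ell)$, with
$\ell=\log\frac{V_E}{V_E-1}$, and between spikes
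\begin{equation}\label{eqU}
U'=G-f(U),\qquad f(u)=g_L(e^u-1),\qquad f(\ell)=g_F,\quad f'(\ell)=\alpha .
\end{equation}
We write $P_t$ for the semigroup, $\E_x$ for the expectation from a state
$x=(u,y)$, and $\E_y$ for the expectation from $(0,y)$.

The \emph{lifted} process is $\widehat U_t=U_t+\ell\,\#\{k\ge1:\tau_k\le t\}$.
Extend $f$ affinely outside $[0,\ell]$ to a convex $C^1$ function, so that
$g_L\le f'\le\alpha$. The \emph{free} process $\widetilde U$ solves \eqref{eqU}
on $\R$ without reset. It equals $U$ before $\tau$. By comparison of ODEs between
spikes, $\widehat U$ and $\widetilde U$ are nondecreasing in the initial position
and in the path $G$. Hence $\tau$ is nonincreasing in $u$ and in $y$.

\begin{lemma}\label{lem:flow}
Let $0\le G^1\le G^2$ be continuous paths on an interval of length at most one,
and let $I=\int(G^2-G^1)$. Let $\Delta$ be the final difference of the
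corresponding lifted, or free, solutions with the same initial position. Then
$\Delta\ge e^{-\alpha}I$. In the free case $\Delta\le I$. In the lifted case, if
$g_F<g_-\le G^1\le G^2\le g_+$, then
\[
\Delta\le\Big(1+\frac{g_F}{g_--g_F}\Big)^{1+g_+/\ell}I .
\]
\end{lemma}

\begin{proof}
The function $f(u\bmod\ell)$ has slope in $[g_L,\alpha]$ and downward jumps of
size $g_F$. So the difference $\Delta_t\ge0$ satisfies
$\Delta'\ge G^2-G^1-\alpha\Delta$ in both cases. In the free case
$\Delta'\le G^2-G^1$. In the lifted case
$\Delta'\le G^2-G^1+g_F\#\{k:\widehat U^1<k\ell\le\widehat U^2\}$. If
$\widehat U^2$ reaches $k\ell$ at time $s_k$, then $k$ is counted during a time
at most $\Delta_{s_k}/(g_--g_F)$. Therefore
$\Delta_t\le I+\frac{g_F}{g_--g_F}\sum_{s_k<t}\Delta_{s_k}$. There are at most
$1+g_+/\ell$ such times, and induction on $k$ concludes.
\end{proof}

Let $O_t=\sqrt2\int_0^te^{-(t-s)}dB_s$. There is a process $R$ with the law of
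$|O|$ such that
\begin{equation}\label{OU}
Y_t\ge e^{-t}y+O_t,\qquad |Y_t|\le e^{-t}|y|+R_t\qquad(t\ge0).
\end{equation}
Indeed, take for $R$ the OU process reflected at $0$, started at $0$ and driven
by $\int\operatorname{sgn}(Y)\,dB$. Tanaka's formula gives
$d(|Y|-R)\le-(|Y|-R)\,dt$ on $\{|Y|>R\}$. The bounds we need on $R$ are in
Lemma~\ref{lem:R}.

We often condition on all but one Gaussian coordinate, as in the stratification
method \cite{DLS}. On an interval $[t_0,t_1]$, let $Y^\circ$ be the unreflected
solution started from $Y_{t_0}$. Let $h$ be the positive multiple of
$(t-t_0)(t_1-t)$ with $\int(h'+h)^2=2$, and let $\xi=2^{-1/2}\int(h'+h)\,dB$.
Then
\begin{equation}\label{split}
Y^\circ=Y^\perp+\xi h,\qquad Y^\circ_{t_1}=Y^\perp_{t_1},
\end{equation}
where $\xi$ is standard normal and independent of the $\sigma$-field
$\mathcal G$ generated by $Y^\perp$ and the past up to $t_0$.

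\subsection{The optimal rate as an eigenvalue}

By duality, $e^{-\lambda_*t}$ is the spectral radius of $P_t-\mu_\infty$ on
$\cB_{1+y^2}$. We have $\lambda_*>0$ by \cite{DKXZ}; this also follows from
Proposition~\ref{prop:strong}, whose proof does not use the present subsection.
In this subsection constants may depend on $(b,\eps)$.

\begin{lemma}\label{lem:eig}
We have $\lambda_*<2$. There are $z_*\in\mathbb C$ with $\re z_*=\lambda_*$ and
$0\ne\varphi_*\in\cB_{1+y^2}$ such that $P_t\varphi_*=e^{-z_*t}\varphi_*$ for all
$t\ge0$. If $\varphi_*(x)\ne0$, then
$t^{-1}\log\|P_t(x,\cdot)-\mu_\infty\|_{TV}\to-\lambda_*$.
\end{lemma}

\begin{proof}
The Hermite function $\mathrm{He}_\lambda$ solves $\phi''-y\phi'=-\lambda\phi$,
grows like $y^\lambda$ at $+\infty$, and satisfies
$\mathrm{He}_\lambda'=\lambda\mathrm{He}_{\lambda-1}$. Since $\mathrm{He}_0=1$
and $\mathrm{He}_1(y)=y$, continuity in $\lambda$ gives $\lambda\in(1,2)$ with
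$\mathrm{He}'_\lambda(-b/\eps)=0$. By It\^o's formula
$P_t\mathrm{He}_\lambda=e^{-\lambda t}\mathrm{He}_\lambda$. Thus $\lambda_*<2$.

Next we bound the essential spectral radius of $P_1$ by $e^{-2}$. Fix $\eta>0$.
By \eqref{OU} there is $M$ with $P_1(1+y^2)\le(e^{-2}+\eta)(1+y^2)$ for $y>M$.
Consider the event that $Y$ stays in $(-b/\eps,M')$ during $[t_0,1]$. By
monotonicity in $y$, its probability tends to one as $t_0\uparrow1$ and
$M'\to\infty$, uniformly in $y\le M$. Let $P'$ be the kernel $P_1$ restricted to
$y\le M$ and to this event. For suitable $t_0,M'$, the remainder $P''=P_1-P'$ has
norm at most $e^{-2}+\eta$.

Use \eqref{split} on $[t_0,1]$. The variable $Y_1^\perp$ has a bounded density.
Given $\mathcal G$, the event restricts $\xi$ to an interval. On this interval
$\widehat U_1$ is bounded and, by Lemma~\ref{lem:flow}, increases in $\xi$ at a
rate bounded below. So $P'$ has a bounded density with bounded support. It
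factors through $L^2$ and is therefore weakly compact. The space $\cB_{1+y^2}$ is
isomorphic to a $C(K)$ space and has the Dunford--Pettis property. Hence $P'AP'$
is compact for every bounded $A$. Modulo compact operators, $P_1^N$ thus equals
$(P'')^N+\sum_{i<N}(P'')^iP'(P'')^{N-1-i}$, which proves the bound.

It follows that $P_1$ has an eigenvalue of modulus $e^{-\lambda_*}$ with a finite
dimensional eigenspace. There $(P_t)$ is a measurable, hence continuous,
semigroup of invertible matrices. An eigenvector of its generator gives
$\varphi_*$. Finally $\mu_\infty(\varphi_*)=0$, so \eqref{OU} and H\"older's
inequality give
$e^{-\lambda_*t}|\varphi_*(x)|\le C_{r,x}\|P_t(x,\cdot)-\mu_\infty\|_{TV}^{r}$
for every $r<1$.
\end{proof}

Upper bounds on $\lambda_*$ will come from the operator
\[
\cK_z\varphi(y)=\E_y\big[e^{z\tau}\varphi(Y_\tau)\big],\qquad\re z<0,
\]
acting on $\cB_W$, where $W(y)=e^{|y|/\rho}$ and $\rho\ge1$.

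\begin{lemma}\label{lem:inj}
Let $r\le\lambda_*$, and let $\Omega$ be the half-plane $\{\re z<r\}$ minus a
finite set containing $0$. If $\cK_z$ extends analytically to $\Omega$ as a
bounded operator on $\cB_W$, then $I-\cK_z$ is injective for $z\in\Omega$.
\end{lemma}

\begin{proof}
For $s>0$ and $\varphi\in\cB_W$ put
$\chi_z(x)=\E_x\sum_{0<\tau_k\le s}e^{z\tau_k}\varphi(Y_{\tau_k})$. There are at
most $1+s\max_{[0,s]}G/\ell$ terms, so $|\chi_z|\le C\|\varphi\|e^{2|y|}$ locally
uniformly in $z$. For $\re z<0$,
\[
\mathcal R_z\varphi(y):=\E_y\sum_{k\ge0}e^{z\tau_k}\varphi(Y_{\tau_k})
=\varphi(y)+\frac{\mu_\infty(\chi_z)}{1-e^{zs}}
+\sum_{N\ge0}e^{zNs}(P_{Ns}-\mu_\infty)\chi_z(0,y).
\]
By \eqref{OU} and H\"older's inequality, the last series converges for
$\re z<\lambda_*$. For each $y$, the functional
$\varphi\mapsto\mathcal R_z\varphi(y)$ is therefore meromorphic there. Since $s$
is arbitrary, its only possible pole is $0$. The identity
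$\mathcal R_z(I-\cK_z)\varphi(y)=\varphi(y)$ holds for $\re z<0$ by telescoping,
and so it holds on $\Omega$.
\end{proof}

\section{Minorization uniform in the parameters}\label{sec:minor}

We use Harris' theorem in the form of \cite[Theorem~1.3]{HM}. Suppose that a
Markov kernel satisfies $PW\le W/2+C_0$, and that $P(x,\cdot)\ge\eta\nu$ on
$\{W\le5C_0\}$ for a probability measure $\nu$. Then $P$ strictly contracts the
distance $\int(1+\beta W)\,d|\mu-\mu'|$ between probability measures. Both
$\beta>0$ and the contraction factor depend only on $C_0$ and $\eta$.

\begin{lemma}\label{lem:steer}
Use \eqref{split} on $[1,2]$. For $M,y_0\ge1$ there are $K_0,\eta>0$, depending
only on $M$ and $y_0$, with the following property. If $|y|\le M$, the event
\[
E=\{|Y|\le K_0\text{ on }[0,1],\quad y_0\le Y^\perp\le K_0\text{ on }[1,2]\}
\in\mathcal G
\]
satisfies $\PP(E,\ Y_2^\perp\in dy')\ge\eta\,dy'$ on $[2y_0,2y_0+1]$. On
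$E\cap\{\xi\ge0\}$ we have $Y=Y^\perp+\xi h$ on $[1,2]$.
\end{lemma}

\begin{proof}
By \eqref{OU}, for large $K_0$ the event
$\{Y_1\ge2y_0,\ \max_{[0,1]}|Y|\le K_0-1\}$ has probability bounded below. On it,
the conditional density of $Y_2^\perp$ is bounded below on $[2y_0,2y_0+1]$. Given
both endpoints, $Y^\perp_t$ has mean
$(Y_1\sinh(2-t)+Y_2^\perp\sinh(t-1))/\sinh1$. This lies between
$2y_0/\cosh\frac12\ge y_0+\frac12$ and $K_0-1$. The fluctuation around the mean
is a fixed centered continuous Gaussian process, so it stays in
$[-\frac12,\frac12]$ with positive probability. The last assertion holds because
positive paths are not reflected.
\end{proof}

We combine this with an elementary fact. If $\Phi$ is nondecreasing and
$A$-Lipschitz on $[0,K]$, then
\begin{equation}\label{push}
\PP(0\le\xi\le K,\ \Phi(\xi)\in du)\ge c_KA^{-1}\,du\quad\text{on }
[\Phi(0),\Phi(K)].
\end{equation}

\begin{proposition}\label{prop:strong}
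For every $\eps_0>0$ there is $c>0$ such that $\lambda_*\ge c$ for all $b>0$ and
$\eps\ge\eps_0$.
\end{proposition}

\begin{proof}
By \eqref{OU}, $P_2y^2\le y^2/2+2$. Apply Lemma~\ref{lem:steer} with $M=4$ and
$y_0=\max\{1,2g_F/\eps_0\}$, and define $K$ by $e^{-\alpha}K\int h=\ell/\eps_0$.
On $E\cap\{0\le\xi\le K\}$, during $[1,2]$, the conductance lies between
$g_-=b+\eps y_0\ge2g_F$ and $Cg_-$. By Lemma~\ref{lem:flow},
$\xi\mapsto\widehat U_2$ is $C\eps$-Lipschitz, and its range covers
$\R/\ell\mathbb Z$ at least $\lfloor\eps/\eps_0\rfloor$ times. By \eqref{push},
the law of $(U_2,Y_2)$ dominates a fixed multiple of Lebesgue measure on
$[0,\ell)\times[2y_0,2y_0+1]$. Harris' theorem concludes.
\end{proof}

\begin{lemma}[The free process]\label{lem:free}
Let $\bar u$ be any solution of $\bar u'=b-f(\bar u)$. Put
$d_t=(\widetilde U_t-\bar u_t)/\eps$, $\cV(d,y)=|d|+e^{|y|}$ and
$\cV_t=\cV(d_t,Y_t)$. The following hold uniformly in $b,\eps,\bar u$.
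\begin{enumerate}
\item[(i)] $\E\cV_t\le Ce^{-ct}(|d_0|+|y|)+C\exp(e^{-t}|y|)\le C'e^{-ct}\cV_0+C'$.
\item[(ii)] For every $M$ there are $K_1,K',\eta>0$ such that, if
$|d_0|+|y|\le M$, the law of $(d_2,Y_2)$ restricted to
$\{\max_{[0,2]}|d|\le K'\}$ dominates $\eta$ times Lebesgue measure on
$[K_1,K_1+1]\times[2,3]$.
\item[(iii)] The laws $\nu_t,\nu_t'$ of $(d_t,Y_t)$ from two states $x,x'$ satisfy
$\int\cV\,d|\nu_t-\nu_t'|\le Ce^{-ct}(\cV(x)+\cV(x'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d'=Y-k_td$ with $g_L\le k_t\le\alpha$, so (i) follows from \eqref{OU}.
For (ii), use Lemma~\ref{lem:steer} with $y_0=1$. On $E$ we have
$|d_2|\le K_1:=M+2K_0$ at $\xi=0$. By Lemma~\ref{lem:flow}, $\xi\mapsto d_2$ has
slope between two positive constants. Choose $K$ so that $d_2\ge K_1+1$ at
$\xi=K$, and apply \eqref{push}.

For (iii), fix $t_1\ge2$ with $C'e^{-ct_1}\le1/2$. By (i) at time $t_1-2$,
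Markov's inequality and (ii), every transition kernel of $(d,Y)$ over a time
$t_1$ satisfies the hypotheses of Harris' theorem with the same constants. These
kernels therefore contract the same distance. Intermediate times are covered
by (i).
\end{proof}

\section{Spike times at small noise}\label{sec:spikes}

Given an integer $n\ge1$ and numbers $T,\sigma>0$ and $\rho\ge1$, put
$\zeta=(\tau_n-nT)/\sigma$ and $W(y)=e^{|y|/\rho}$. We verify the following two
conditions, with $c_0,c_1,C_0>0$ independent of $(b,\eps)$.
\begin{enumerate}
\item[(H1)] (Lyapunov condition)
$\E_y[e^{c_0|\zeta|}W(Y_{\tau_n})]\le W(y)/2+C_0$ for all $y$. Moreover
$\sup_y\E_y[e^{c_0\tau/\sigma}W(Y_\tau)]/W(y)$ is finite, with no uniformity
required.
\item[(H2)] (Minorization condition) There is a probability measure $\nu$ on
$\R^2$ such that $\PP_y((\tau_n-s,Y_{\tau_n})\in\cdot)\ge c_1\nu$ whenever
$W(y)\le5C_0$ and $0\le s\le c_1\sigma$.
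\end{enumerate}
Large values of $|y|$ are handled by the following bound, valid when $b\le Cn$:
\begin{equation}\label{drop}
|y|(1-e^{-\tau_n})\ge c\min\{|y|,1/\eps\}-\max_{[0,1]}R .
\end{equation}
It is clear if $\tau_n\ge\min\{1,\ell/(2C)\}$. Otherwise $b\tau_n\le n\ell/2$,
and it follows from $n\ell\le\int_0^{\tau_n}G$ and \eqref{OU}.

\subsection{Above the threshold}

For $\delta>0$ define the phase
$\theta(u)=\int_0^u(b-f(r\bmod\ell))^{-1}dr$, and put
$\theta_t=\theta(\widehat U_t)$. The noiseless period is
\begin{equation}\label{period}
T=\theta(\ell)=\frac1\gamma\log\frac{\alpha b}{g_L\delta}.
\end{equation}
Starting from $U_0=0$, we have $\theta_{\tau_k}=kT$ and
\begin{equation}\label{phase}
\theta_t-t=\eps\int_0^tY_s\Gamma(\theta_s)\,ds,
\end{equation}
where $\Gamma(\theta(u))=\theta'(u)$. The function $\Gamma$ is $T$-periodic, and
solving the noiseless equation gives $\Gamma(t)=(b+g_Le^{\gamma t})/(b\gamma)$ on
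$[0,T)$. Since $\Gamma(T-)=1/\delta$ and $(\log\Gamma)'(\theta(u))=f'(u)$,
\begin{equation}\label{Gamma}
e^{-\alpha(T-t)}\le\delta\,\Gamma(t)\le e^{-g_L(T-t)},\qquad0\le t<T.
\end{equation}

\begin{proposition}\label{prop:above}
There is $\kappa_1$ such that (H1) and (H2) hold for $\kappa\ge\kappa_1$ and
$\eps\le1/\kappa_1$, with $T$ as in \eqref{period}, $n=\lceil3/T\rceil$,
$\sigma=1/\kappa$ and $\rho=1$.
\end{proposition}

\begin{proof}
\emph{Step 1: (H1).} Let $\Xi_1,\Xi_2$ be the variables of Lemma~\ref{lem:R} with
$t_0=nT$. Either $n=1$ or $nT<6$, so \eqref{Gamma} gives
$\eps\Gamma(t)\le C\sigma e^{-g_L(nT-t)}$ on $[0,nT)$. For finite $t\le\tau_n$ let
$\Delta_t=\max_{s\le t}|\theta_s-s|$. Then
$nT-\theta_s\ge(|s-nT|-\Delta_t)_+$ for $s\le t$. Moreover
\[
\int_0^\infty R_se^{-g_L(|s-nT|-\Delta_t)_+}ds
\le\int_{\Delta_t}^\infty g_Le^{-g_L(r-\Delta_t)}(\Xi_1+C_1r)\,dr
\le\Xi_1+C_1\Delta_t+C .
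\]
Insert this and \eqref{OU} in \eqref{phase}. For small $\sigma$ the term
containing $\Delta_t$ can be absorbed, and
\begin{equation}\label{Delta}
\Delta_t\le C\sigma\big(1+\Xi_1+|y|(1-e^{-t})\big),\qquad t\le\tau_n .
\end{equation}
In particular $\tau_n<\infty$. We also have $\sigma|\zeta|\le\Delta_{\tau_n}$ and
$|Y_{\tau_n}|\le e^{-\tau_n}|y|+\Xi_2+\sigma|\zeta|$. For small $c_0$ and
$\sigma$ we get
\[
c_0|\zeta|+|Y_{\tau_n}|\le|y|-\tfrac12|y|(1-e^{-\tau_n})+1+\Xi_1+\Xi_2 .
\]
Since $T\le\ell/\delta$, we have $b\le Cn$. By \eqref{drop} and
Lemma~\ref{lem:R},
\[
\E_y[e^{c_0|\zeta|}W(Y_{\tau_n})]\le Ce^{-c\min\{|y|,1/\eps\}}W(y).
\]
This gives the first part of (H1) for small $\eps$. The second part follows in
the same way from \eqref{Delta} at $t=\tau$, using $|\tau-T|\le\Delta_\tau$.

\emph{Step 2: (H2).} Let $W(y)\le5C_0$, $0\le s\le\sigma$ and $t_*=nT-3\ge0$. By
\eqref{Delta} there is $M$ such that, for all small $\sigma$, with probability at
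least $1/2$,
\[
\tau_n>t_*+s,\qquad|\theta_{t_*+s}-t_*|\le M\sigma,\qquad|Y_{t_*+s}|\le M .
\]
Restart at time $t_*+s$ and use Lemma~\ref{lem:steer} with $y_0=1$. Recall that
$\eps\Gamma\le\sigma$. On $E\cap\{0\le\xi\le K\}$, the phase at time $r\le2$
after the restart is therefore within $C_K\sigma$ of $t_*+r$. If $\sigma$ is
small in terms of $K$, the $n$-th spike does not occur in this window, and
$|G-b|\le\delta/2$ there.

Lemma~\ref{lem:flow} now shows that the final position has slope $\asymp\eps$ in
$\xi$, with constants independent of $K$. Indeed, if $n=1$ there is no spike at
all. If $n>1$, then $T<3$ forces $\delta\ge c$, so the factor in that lemma is
bounded. By \eqref{Gamma}, $\Gamma\asymp1/\delta$ on $[nT-2,nT)$. Hence
$\Phi(\xi)=(\theta_{nT-1+s}-(nT-1))/\sigma$ has slope $\asymp1$, and
$|\Phi(0)|\le K_1:=M+2K_0$. Choose $K$ with $\Phi(K)\ge K_1+1$, and then choose
$\kappa_1$.

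By \eqref{push}, the law of $(\widehat U,Y)$ at time $nT-1+s$ dominates a measure
of mass at least $c$, carried by $\{\widehat U<n\ell\}$ and independent of $y$
and $s$. The Markov property gives (H2).
\end{proof}

\subsection{Near the threshold}\label{sec:near}

Fix $\kappa_1$. Whenever $\kappa\le\kappa_1$ we take $\eps$ small and put
\begin{equation}\label{nearpar}
T=\frac1\alpha\log\frac1{(V_E-1)\eps},\qquad
\sigma=\exp\Big(\frac{\alpha+1}{2\alpha}\min\{\kappa,0\}^2\Big),\qquad n=1,
\qquad\rho=T .
\end{equation}
Constants may depend on $\kappa_1$. A quantity is \emph{negligible} if it is
$O(\eps^N)$ for every $N$. In this subsection we assume $\sigma\le\eps^{-1/2}$,
so that $|\kappa|\le C\sqrt T$. We drive $Y^{\rm st}$ in \eqref{defZ} by the same
Brownian motion as $Y$.

\begin{lemma}\label{lem:gauss}
Let $X=(1-V)/(V_E-1)$. There is $\eta_0>0$ such that the following holds for
$U_0=0$ and $|y|\le\eps^{-\eta_0}$. Outside an event of negligible probability,
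$\tau>T/2$ and
\begin{equation}\label{approx}
\big|X_t/\eps-\big(e^{-\alpha(t-T)}-\kappa/\alpha-Z_t\big)\big|\le\eps^{\eta_0}
\qquad\text{for }T/2\le t<\min\{\tau,1/\eps\}.
\end{equation}
Moreover, for $s\ge0$,
\begin{equation}\label{tails}
\PP_y(\tau\le T-s)\le Ce^{-s},\quad
\PP_y(\tau\le T+s)\le\frac{C(1+s)}\sigma,\quad
\PP_y(\tau>T+s)\le Ce^{-cs/\sigma}.
\end{equation}
For every initial state $x$,
\begin{equation}\label{uniftail}
\PP_x(\tau>t)\le Ce^{-c(t-CT)/\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Before $\tau$ the variable $X$ is bounded, and
\[
X'=-\alpha X-\eps(\kappa+Y)(1+X),\qquad X_0=\eps e^{\alpha T}.
\]
Outside an event of negligible probability, $|Y|$, $|Y^{\rm st}|$ and $|Z|$ are
at most $2\eps^{-\eta_0}$ on $[0,1/\eps]$. Then there is no reflection, so
$Y_t-Y_t^{\rm st}=e^{-t}(y-Y_0^{\rm st})$. Duhamel's formula gives
$X_t=\eps e^{-\alpha(t-T)}+O(\eps^{1-\eta_0})$, whence $\tau>T/2$. Substituting
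this back, the left side of \eqref{approx} is at most
$C\eps^{-\eta_0}(1+t)e^{-\min\{1,\alpha\}t}+C\eps^{1-2\eta_0}$. This proves
\eqref{approx} for small $\eta_0$.

Now apply Lemma~\ref{lem:Z}, noting that $\sigma=m(q)$ for
$q=\max\{-\kappa/\alpha,0\}$. A spike in $[T-i-1,T-i]$ requires $Z$ to reach
$e^{\alpha i}-\kappa/\alpha-\eps^{\eta_0}$ there. Summing over $i$ gives the
first bound in \eqref{tails}. For the second we may assume $q\ge1$ and
$s\le\sigma$. The same sum is then at most $C/\sigma$, because
$m(q+r)\ge m(q)m(r)$. The interval $[T,T+s]$ contributes at most
$C(1+s)/\sigma$, because $m(q-\eps^{\eta_0})\asymp\sigma$.

After time $T+\alpha^{-1}\log(1+q)\le T+C\sigma$, survival requires
$Z<q+2/(1+q)$, and $m(q+2/(1+q))\asymp\sigma$. This gives the third bound for
$T+s\le1/\eps$, up to a negligible term.

By monotonicity, $\sup_x\PP_x(\tau>t)$ is attained at $V_0=G_0=0$. From that
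state, $|Y_{CT}|\le\eps^{-\eta_0}$ outside a negligible event. Using monotonicity
in $u$ at time $CT$ and the previous paragraph, we get
$\sup_x\PP_x(\tau>t_1)\le e^{-ct_1/\sigma}$ for $t_1=C'(T+\sigma)$ with $C'$
large. The supremum is submultiplicative in $t$, so \eqref{uniftail} follows.
Finally, \eqref{uniftail} gives the third bound in \eqref{tails} for
$s\ge2CT$. For smaller $s$ the negligible term can be absorbed.
\end{proof}

\begin{proposition}\label{prop:near}
If $\kappa\le\kappa_1$, $\sigma\le\eps^{-1/2}$ and $\eps$ is small, then (H1) and
(H2) hold with the choices \eqref{nearpar}.
\end{proposition}

\begin{proof}
\emph{Step 1: (H1).} With $\Xi_3$ from Lemma~\ref{lem:R}, we have
$R_\tau\le\Xi_3^2+\log(e+\tau)$. Also $\E_y\tau\le1/\eps$ by \eqref{uniftail}.
The Cauchy--Schwarz and Jensen inequalities give $\E_ye^{4R_\tau/T}\le C$. By
\eqref{OU} and \eqref{drop},
\begin{equation}\label{W2}
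\big(\E_yW(Y_\tau)^2\big)^{1/2}\le Ce^{-c\min\{|y|,1/\eps\}/T}\,W(y).
\end{equation}
Take $c_0$ small. If $|y|\le\eps^{-\eta_0}$, then $\E_ye^{2c_0|\zeta|}\le C$ by
\eqref{tails}. Otherwise this expectation is at most $Ce^{CT}$ by
\eqref{uniftail}, while the exponential factor in \eqref{W2} is negligible. The
Cauchy--Schwarz inequality gives (H1).

\emph{Step 2: (H2).} Use Lemma~\ref{lem:free} with $\bar u_0=0$. If
$W(y)\le5C_0$, then $|y|\le CT$, so $\E\cV_t\le C_2$ for $t\ge T/2$. Let $K'$ be
given by Lemma~\ref{lem:free}(ii) for $M=4C_2+2$. Before $\bar u$ reaches $\ell$,
\[
e^{\ell-\bar u_t}-1=\eps e^{\alpha T-\gamma t}-\frac\delta\gamma(1-e^{-\gamma t}).
\]
Here $\gamma=\alpha+\delta$ and $|\delta|\le C\eps\sqrt T$. For fixed $K_2$ it
follows that
\begin{equation}\label{ubar}
(\ell-\bar u_t)/\eps=e^{-\alpha(t-T)}-\kappa/\alpha+o(1)\qquad(\eps\to0),
\end{equation}
uniformly over the $t\ge T-K_2$ for which $e^{-\alpha(t-T)}-\kappa/\alpha\ge1$.

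Put $t_*=T$ if $\kappa\le-\kappa_2$, and $t_*=T-K_2$ otherwise. In the second
case $\sigma$ is bounded in terms of $\kappa_2$. Choose $\kappa_2$ and $K_2$
large, and then $c$ small. By \eqref{tails} and \eqref{ubar}, for
$0\le s\le c\sigma$,
\[
\PP_y(\tau\le t_*+s)\le\tfrac14,\qquad|\bar u_{t_*+s}-\bar u_{t_*}|\le2\eps,
\qquad\ell-\bar u>K'\eps\ \text{ on }[t_*,t_*+2].
\]
So with probability at least $1/2$, at time $t_*+s$ there has been no spike and
$|U-\bar u_{t_*}|/\eps+|Y|\le M$. Restart there and apply
Lemma~\ref{lem:free}(ii) with the reference solution $\bar u_{t_*+\cdot}$. The
paths retained in that statement stay below $\ell$. Hence the law at time
$t_*+2+s$, restricted to the absence of spikes, dominates a measure of mass at
least $c'$ that is independent of $y$ and $s$. The Markov property gives (H2).
\end{proof}

\section{From spike times to the optimal rate}\label{sec:rate}

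\subsection{Regular firing}

\begin{proposition}\label{prop:nagaev}
Assume (H1) and (H2). There are numbers $\bar T=nT+O(\sigma)$ and $\psi_2$, with
$\bar T\asymp nT+\sigma$ and $\psi_2\asymp1$, such that
\begin{equation}\label{var}
\Var_0(\tau_{nN})/\sigma^2=N\psi_2+O(1)\qquad(N\ge1).
\end{equation}
With $\vartheta=n\sigma/\bar T$, we have
$\lambda_*\ge c\min\{1,\vartheta^2\}/\bar T$. If $\vartheta\le c$, then
\begin{equation}\label{sharp}
\lambda_*=\frac{2\pi^2\psi_2n^2\sigma^2}{\bar T^3}\,(1+O(\vartheta)).
\end{equation}
All constants depend only on $c_0,c_1,C_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the leading eigenvalue.} Put
$\cA_w\varphi(y)=\E_y[e^{w\zeta}\varphi(Y_{\tau_n})]$. By (H1) this operator on
$\cB_W$ is analytic and uniformly bounded for $|\re w|<c_0$. By Harris' theorem,
$\cA_0$ has an invariant law $\nu_\infty$ and converges to it at a uniform
geometric rate. Analytic perturbation theory \cite{Kato} gives $w_0,c>0$ such
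that, for $|w|\le2w_0$,
\[
\cA_w^N=e^{N\psi(w)}\Pi_w+O((1-2c)^N),\qquad|e^{\psi(w)}|\ge1-c .
\]
Here $\Pi_w$ is an analytic spectral projection of rank one, and
$\psi(w)=\psi_1w+\psi_2w^2/2+O(|w|^3)$, with bounded real coefficients and
$\psi_1=\E_{\nu_\infty}\zeta$. On a fixed disc we have
$\log\cA^N_w1(0)=N\psi(w)+O(1)$, so Cauchy's estimate gives \eqref{var}.

Let $\bar T=nT+\sigma\psi_1=\E_{\nu_\infty}\tau_n$. Since
$\nu_\infty(W)\le2C_0$, the set $\{W\le5C_0\}$ has $\nu_\infty$-measure at least
$3/5$. On this set, (H2) with $s=0$ and with $s=c_1\sigma$ shows that
$\PP_y(\tau_n\ge c_1\sigma)\ge c_1$. Thus $\bar T\ge c\sigma$, and so
$\bar T\asymp nT+\sigma$.

\emph{Step 2: decay of oscillations.} For real $\omega$ put
\[
\eta=c_1\Big(1-\Big|\frac1{c_1}\int_0^{c_1}e^{i\omega s}ds\Big|\Big)
\ge c\min\{1,\omega^2\},\qquad\beta=\frac\eta{2C_0}.
\]
Averaging (H2) over $s$ and using (H1), we find for $|\varphi|\le1+\beta W$ that
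\[
|\cA_{i\omega}\varphi|\le1+\tfrac12\beta W+\tfrac12\eta
-\eta\mathbf 1_{\{W\le5C_0\}}\le(1-c\eta)(1+\beta W).
\]
Letting $\omega\to0$ gives $\psi_2\ge c$. For $|\omega|\ge w_0/2$, the weights
$1+\beta W$ and $W$ are uniformly equivalent. Hence there is $c'=c'(w_0)>0$ such
that $\cA_w$ has spectral radius at most $1-c'$ whenever $|\im w|\ge w_0/2$ and
$|\re w|\le c'$.

\emph{Step 3: the characteristic equation.} By (H1), $\cK_z$ is analytic for
$\re z<c_0/\sigma$. For $\sigma|\re z|<c_0$ we have
$\cK_z^n=e^{znT}\cA_{\sigma z}$. If $\sigma|z|\le2w_0$, then $\cK_z$ acts on the
range of $\Pi_{\sigma z}$ as an analytic scalar, which equals $1$ at $z=0$. This
scalar must be $e^{\Phi(z)/n}$, where
\[
\Phi(z)=znT+\psi(\sigma z)=\bar Tz+\tfrac12\psi_2\sigma^2z^2+O(\sigma^3|z|^3)
=\bar Tz\,(1+O(\sigma|z|)).
\]
Decrease $w_0$ so that the relative errors here and in the next display are at
most $1/2$ for $\sigma|z|\le w_0$. Suppose that $\Phi(z)=2\pi ink$ with
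$k\in\mathbb Z$ and $0<\sigma|z|\le w_0$. Then $k\ne0$, and taking real parts
gives
\begin{equation}\label{roots}
\re z=\frac{\psi_2\sigma^2|z|^2}{2\bar T}(1+O(\sigma|z|))
=\frac{2\pi^2\psi_2k^2\vartheta^2}{\bar T}(1+O(\sigma|z|)).
\end{equation}

\emph{Step 4: conclusion.} Suppose that $\lambda_*\le c/\bar T$ with $c$ small,
and take $z_*,\varphi_*$ from Lemma~\ref{lem:eig}. The strong Markov property
gives
$\varphi_*(x)=\E_x[e^{z_*(\tau\wedge t)}\varphi_*(U_{\tau\wedge t},Y_{\tau\wedge t})]$.
By (H1) and monotonicity, $\E_xe^{c_0\tau/\sigma}<\infty$. With \eqref{OU} and
Lemma~\ref{lem:R}, dominated convergence yields
$\varphi_*(x)=\E_x[e^{z_*\tau}\varphi_*(0,Y_\tau)]$.

So $\varphi_*(0,\cdot)$ is a nonzero fixed point of $\cK_{z_*}$. It is an
eigenfunction of $\cA_{\sigma z_*}$ with eigenvalue $e^{-z_*nT}$, whose modulus
is close to one. By Steps 1 and 2, $\sigma|z_*|\le w_0$ and this eigenfunction
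lies in the range of $\Pi_{\sigma z_*}$. Therefore \eqref{roots} applies to
$z_*$, which proves the lower bound.

If $\vartheta$ is small, Rouch\'e's theorem gives a solution $z_1$ of
$\Phi(z)=2\pi in$ with $\sigma|z_1|=O(\vartheta)$. Then $I-\cK_{z_1}$ is not
injective, so $\lambda_*\le\re z_1=O(\vartheta^2/\bar T)$ by
Lemma~\ref{lem:inj}. Hence \eqref{roots} applies to $z_*$, and its first equality
forces $\sigma|z_*|=O(\vartheta)$. Its second equality, for $z_1$ and for $z_*$,
proves \eqref{sharp}.
\end{proof}

\subsection{Rare firing: the lower bound}

In this subsection and the next, $\delta<0$ and we use the notation
\eqref{nearpar}. Let $u_*\in(0,\ell)$ solve $f(u_*)=b$.

\begin{proposition}\label{prop:low}
There is $K_3$ such that $\lambda_*\ge c\min\{1,T^{-1}\log(\sigma/T)\}$ if
$\sigma\ge K_3T$ and $\eps$ is small.
\end{proposition}

\begin{proof}
Let $t_1$ be a large fixed multiple of $T$, and first assume $G_0\le1/\eps$. By
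convexity, $U'\le\eps(\kappa+Y)-\alpha(U-\ell)$, and the jumps of $U$ are
downward. So a spike at time $t$ forces
\[
\int_{t_0}^te^{-\alpha(t-s)}(\kappa+Y_s)\,ds\ge0\qquad\text{for every }t_0<t.
\]
We claim that the probability of a spike in $[t_1,2t_1]$ is at most
$\mathfrak p:=CT/\sigma+\eps^c$. If $\sigma>\eps^{-1/2}$, then $\kappa^2\ge cT$.
Taking $t_0=0$ and using \eqref{OU}, a spike requires
$\max_{[0,2t_1]}R\ge|\kappa|/2$, which has probability at most $\eps^c$. If
$\sigma\le\eps^{-1/2}$, take $t_0=t_1/2$. Outside a negligible event,
$|Y_{t_0}|\le\eps^{-\eta_0}$, there is no reflection in $[t_0,2t_1]$, and the
integral equals $\kappa/\alpha+Z_t+O(\eps)$ for $t\in[t_1,2t_1]$. The claim then
follows from Lemma~\ref{lem:Z}.

We may thus replace the process by the free one on $[t_1,2t_1]$, at a cost
$O(\mathfrak p)$ in total variation. Use Lemma~\ref{lem:free}(iii) with
$\bar u\equiv u_*$, noting that $\E\cV_{t_1}\le C/\eps$. For two states with
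$g,g'\le1/\eps$ we get
$\|P_{2t_1}(x,\cdot)-P_{2t_1}(x',\cdot)\|_{TV}\le C\mathfrak p$. By the
Cauchy--Schwarz inequality,
\[
\int(1+g^2)\,d|P_{2t_1}(x,\cdot)-P_{2t_1}(x',\cdot)|
\le C\sqrt{\mathfrak p}\,(2+g^2+g'^2).
\]
This also holds if $\max\{g,g'\}>1/\eps$, because by \eqref{OU} the left side is
at most $C+Ce^{-4t_1}(g^2+g'^2)$. So $P_{2t_1}$ contracts measures of mass zero
by the factor $C\sqrt{\mathfrak p}$ in this weighted norm. Hence
$\lambda_*\ge-\log(C\sqrt{\mathfrak p})/(2t_1)$, which is the claim for large
$K_3$.
\end{proof}

\subsection{Rare firing: the upper bound}

\begin{proposition}\label{prop:up}
For every $c_2>0$ there is $C$ such that $\lambda_*\le CT^{-1}\log(2+\sigma/T)$
if $\sigma\ge c_2T$ and $\eps$ is small.
\end{proposition}

\begin{proof}
Put $\fq=T/\sigma\le1/c_2$ and $M=K\log(2+1/\fq)$. The large constant $K$ is
chosen last. All other constants, including a small $r_0>0$ fixed in Step 2, are
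independent of it. If $2M\ge r_0T$, the claim follows from $\lambda_*<2$. It
remains to derive a contradiction from
\begin{equation}\label{contra}
2M/T<\min\{r_0,\lambda_*\}.
\end{equation}
This implies $\fq\ge e^{-r_0T/(2K)}$. For large $K$ we therefore have
$\sigma\le\eps^{-1/2}$, so Section~\ref{sec:near} applies, and each error
$O(\eps^c)$ below is $o(\fq)$. Note also that $\kappa\to-\infty$ as $\eps\to0$.

\emph{Step 1: quasi-stationarity.} Use Lemma~\ref{lem:free} with
$\bar u\equiv u_*$. Let $Q_t$ be the free semigroup on $\cB_\cV$, and let
$Q_t^\dagger$ be the semigroup killed on $\{u\ge\ell\}$. The operator $Q_t$ is
within $Ce^{-ct}$ of the projection given by its invariant law. Also
$0\le(Q_t-Q^\dagger_t)\cV\le Ce^{-ct}\cV+C$. Since $(\ell-u_*)/\eps\to\infty$,
this function tends to zero as $\eps\to0$, for fixed $t$ and uniformly on
sublevel sets of $\cV$. So for a large fixed $t$ and small $\eps$, the operator
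$Q_t^\dagger$ is as close as we wish to that projection.

By perturbation theory it has a simple real eigenvalue near $1$, and the rest of
its spectrum is near $0$. The spectral projection is a limit of positive
operators and commutes with the semigroup. Consequently, for all $t\ge0$,
\begin{equation}\label{qsd}
Q_t^\dagger=e^{-\lambda_0t}H\otimes\nu+O(e^{-ct})\quad\text{on }\cB_\cV,
\end{equation}
with $c>\lambda_0$. Here $\nu$ is a probability measure with $\nu(\cV)\le C$ and
$\nu Q_t^\dagger=e^{-\lambda_0t}\nu$. The function $H$ satisfies
$Q_t^\dagger H=e^{-\lambda_0t}H$ and $0\le H\le C\cV$. We can also arrange that
$H\ge1/2$ on $\{\cV\le M_0\}$, for any prescribed constant $M_0$.

By \eqref{uniftail}, $\lambda_0\ge c/\sigma$. Now start from $(u,y)=(0,0)$ and
use \eqref{tails}, \eqref{ubar} and Lemma~\ref{lem:free}(i). For a suitable
$M_0$, with probability at least $1/2$ we have $\cV_T\le M_0$ and
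$\tau>T+c\sigma$. Write $H(y)$ for the value of $H$ at $u=0$. The Markov property
at time $T$ and \eqref{qsd} give
\begin{equation}\label{l0}
\lambda_0T\asymp\fq,\qquad H(0)\ge1/4,\qquad\lambda_0\E_0\tau\ge c .
\end{equation}

\emph{Step 2: reduction to rank one.} Under $\nu$, the time $\tau$ is exponential
with parameter $\lambda_0$ and independent of $Y_\tau$. Let $\nu'$ be the law of
$Y_\tau$. Since $\E_x[W(Y_\tau);\tau\le1]\le C\cV(x)$, we have
$\lambda_0\nu'(W)\le C$. By Lemma~\ref{lem:free}(i),
$Q_T^\dagger\cV\le C\eps^{-1}W(y)$ at $u=0$. So for $t\ge T$, the remainder in
\eqref{qsd} from such a state is $O(\eps^{-1}e^{-c(t-T)}W(y))$.

Let $t_2$ be a large fixed multiple of $T$, and split $\{\tau>t_2\}$ into unit
intervals. This continues $\cK_z$ meromorphically to $\re z<r_0$, for any
$r_0\le c/2$:
\begin{equation}\label{cont}
\cK_z\varphi(y)=\E_y[e^{z\tau}\varphi(Y_\tau);\tau\le t_2]
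+H(y)\,e^{(z-\lambda_0)t_2}\,\frac{\lambda_0\nu'(\varphi)}{\lambda_0-z}+O(\eps).
\end{equation}
The last term is analytic and is measured in operator norm on $\cB_W$. In the
same way, $\PP_y(\tau>t_2)=H(y)e^{-\lambda_0t_2}+O(\eps W(y))$. By \eqref{l0},
$H(0)e^{-\lambda_0t_2}\asymp1$.

Let $\mathcal L_y$ be the law of $(\tau,Y_\tau)$ under $\PP_y$. We claim that
\begin{equation}\label{forget}
\int W(y')\,|\mathcal L_y-\mathcal L_0|(dt,dy')\le\eps^cW(y)\qquad
\text{for all }y.
\end{equation}
Let $|y|\le\eps^{-\eta}$ with $\eta\le\eta_0$ small, and use
Lemma~\ref{lem:free} with $\bar u_0=0$. By (i), $\E\cV_{T/4}\le C$. By (iii), the
free laws at time $T/2$ from $y$ and from $0$ are then $\eps^c$-close. A spike
before $T/2$ has negligible probability, so $\mathcal L_y$ and $\mathcal L_0$ are
$O(\eps^c)$-close in total variation. Now \eqref{forget} follows from \eqref{W2}
and the Cauchy--Schwarz inequality. For $|y|>\eps^{-\eta}$ it follows from
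\eqref{W2} alone.

In particular $\widetilde H:=H/H(0)=1+O(\eps^c)$ in $\cB_W$. Put
$k_z(\varphi)=\cK_z\varphi(0)$ and
$\mathcal E_z=\cK_z-\widetilde H\otimes k_z$. The pole cancels in
$\mathcal E_z$. By \eqref{cont} and \eqref{forget}, for $\re z<r_0$,
\[
\|\mathcal E_z\|\le C\eps^ce^{r_0t_2},\qquad
\|k_z\|\le Ce^{r_0t_2}(1+|z-\lambda_0|^{-1}).
\]
Fix $r_0$ so small that $e^{2r_0t_2}\le\eps^{-c/2}$.

\emph{Step 3: a function without zeros.} Let
$D(z)=1-k_z((I-\mathcal E_z)^{-1}\widetilde H)$. Since $\cK_01=1$, we have
$(I-\mathcal E_0)1=\widetilde H$, so $D(0)=0$. Thus
\[
\Psi(z)=\frac{z-\lambda_0}zD(z)\qquad\text{and}\qquad
\Psi_0(z)=\frac{z-\lambda_0}z(1-k_z(1))
\]
are analytic on $\re z<r_0$. Step 2 gives $\Psi-\Psi_0=O(\eps^c)$ for
$|z|\ge r_0/2$, and the maximum principle extends this to $|z|\le r_0/2$.

If $D(z)=0$, then $(I-\mathcal E_z)^{-1}\widetilde H$ is a nonzero fixed point of
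$\cK_z$. By Lemma~\ref{lem:inj} and \eqref{contra}, this is impossible for
$\re z<2M/T$ and $z\ne0,\lambda_0$. Moreover $\Psi_0(0)=\lambda_0\E_0\tau$ and
$\Psi_0(\lambda_0)=H(0)$ are bounded below by \eqref{l0}. Hence $\Psi$ has no
zero in $\{\re z<2M/T\}$.

Consider the signed measure
$\varpi(dt)=\lambda_0\PP_0(\tau>t)\,dt-\PP_0(\tau\in dt)$. Integration by parts
gives $\Psi_0(z)=1+\int e^{zt}\varpi(dt)$. For $t>t_2$ the leading terms from
\eqref{qsd} cancel in $\varpi$. Therefore
\begin{equation}\label{Psi}
\Psi(w/T)=1+\int_0^{t_2}e^{wt/T}\varpi(dt)+o(\fq),\qquad\re w<2M,
\end{equation}
uniformly in $w$. By \eqref{tails} and \eqref{l0}, $|\varpi|([0,t_2])\le C\fq$.
On $[0,T/2]$, the measure $\varpi$ equals $\lambda_0\,dt$ up to a negligible
error.

\emph{Step 4: the contradiction.} By \eqref{Psi} there is a constant $A$ with
$|\Psi(w/T)-1|\le\min\{1/2,\fq\}$ for $\re w\le-A$. Let $F(w)=\log\Psi(w/T)$ on
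$\re w<2M$, with the principal branch on $\re w\le-A$. Then $|F|\le2\fq$ on the
line $\re w=-A$, and $\re F\le CM$ everywhere. We may assume $M\ge A$. The
Borel--Carath\'eodory inequality, on discs centered on this line, gives
$|F|\le CM$ for $-A\le\re w\le M$.

Put $s=1/\log K\le1/2$ and $M_1=-A+s(M+A)$, which is positive for large $K$. By
the three lines theorem, on $\re w=M_1$,
\[
|F(w)|\le(2\fq)^{1-s}\big(CK\log(2+1/\fq)\big)^{s}\le C .
\]
So the integral in \eqref{Psi} is bounded on this line, uniformly in $K$. Fix a
smooth $\chi\ge0$, not identically zero, supported in $[1/4,1/2]$. Fourier
inversion gives $\int\chi(t/T)e^{M_1t/T}\varpi(dt)\le C$, and hence
$\fq e^{M_1/4}\le C$. On the other hand,
\[
\fq e^{M_1/4}\ge e^{-A/4}\,\fq\,(2+1/\fq)^{K/(4\log K)}
\ge e^{-A/4}\,2^{K/(4\log K)-1}.
\]
This is a contradiction for large $K$.
\end{proof}

\subsection{The optimal rate -- proof of Theorem~\ref{thm:main}}

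\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\kappa\ge\kappa_1$ and $\eps\le1/\kappa_1$, and use
Proposition~\ref{prop:above}. Here $\bar T\asymp nT$. By \eqref{period}, if
$\delta\le1$ then $T\asymp L$, $n\asymp1$ and $\sigma=S$. If $\delta\ge1$, then
$T\asymp1/\delta$, $nT\asymp L\asymp1$ and $\sigma/T\asymp\eps=S$. In both cases
$\bar T\asymp L$ and $\vartheta\asymp S/L\le1/\kappa_1$. Increasing $\kappa_1$
does not change the constants in (H1) and (H2). So we can fix $\kappa_1$ such
that \eqref{sharp} gives $\lambda_*\asymp S^2/L^3\asymp\Lambda$.

Next let $\kappa\le\kappa_1$ and $\eps\le\eps_0$, with $\eps_0\le1/\kappa_1$
small. In the notation \eqref{nearpar}, $T\asymp L$ and $\sigma\asymp S$. If
$\sigma\le K_3T$, Propositions~\ref{prop:near} and~\ref{prop:nagaev} give
$\lambda_*\ge c\sigma^2/T^3\ge c\Lambda$. If $\sigma\ge K_3T$, the lower bound is
Proposition~\ref{prop:low}. Fix $c_2$ so small that \eqref{sharp} applies for
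$\sigma\le c_2T$. It gives the upper bound in that range. For $\sigma\ge c_2T$,
the upper bound follows from Proposition~\ref{prop:up} and $\lambda_*<2$.

Finally, if $\eps\ge\eps_0$ then $\Lambda\asymp1$, and $\lambda_*\asymp1$ by
Proposition~\ref{prop:strong} and Lemma~\ref{lem:eig}.
\end{proof}

\section{Exact asymptotics -- proof of Theorem~\ref{thm:small}}\label{sec:small}

In cases (ii) and (iii) we have $\vartheta\to0$ and $\bar T\sim nT$. By
\eqref{sharp} it suffices to find the limit of $\sigma^2\psi_2$. The error in
\eqref{var} is uniform, so we may let $\eps\to0$ first and $N\to\infty$
afterwards. For fixed $N$, (H1) bounds an exponential moment of
$(\tau_{nN}-nNT)/\sigma$. Hence convergence in law implies convergence of the
variance.

\begin{proof}[Proof of (iii)]
Here $n$ and $T$ are fixed. By \eqref{phase}, under $\PP_0$,
\[
\frac{\tau_{nN}-nNT}\eps=-\int_0^{\tau_{nN}}Y_s\Gamma(\theta_s)\,ds
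\longrightarrow-\int_0^{nNT}O_s\Gamma(s)\,ds
\]
in probability. The covariance of $O$ is $e^{-|t-s|}-e^{-t-s}$. Expanding
$\Gamma$ in a Fourier series, we obtain
\[
\frac{\sigma^2\psi_2}a\to nT\sum_{k\in\mathbb Z}
\frac{2|\widehat\Gamma_k|^2}{1+k^2\omega^2},\qquad
\widehat\Gamma_k=\frac1T\int_0^T\Gamma(t)e^{-ik\omega t}dt
=\frac{\mathbf 1_{\{k=0\}}}\gamma+\frac j{\gamma-ik\omega}.
\]
The last equality uses $\Gamma(T-)-\Gamma(0)=1/\delta-1/b=jT$. By \eqref{sharp},
$\lambda_*/a\to\omega^2\sum_k|\widehat\Gamma_k|^2/(1+k^2\omega^2)$, which is the
stated limit.
\end{proof}

\begin{proof}[Proof of (ii)]
In this proof $\kappa$ denotes the limit of $\delta/\eps$. By Lemma~\ref{lem:Z},
$\Theta_\kappa$ is finite. The process $Z_t-e^{-\alpha t}$ is $C^1$ and has
bounded one-dimensional densities. By Bulinskaya's lemma
\cite[Proposition~1.20]{AW}, it almost surely has no critical point at the level
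$-\kappa/\alpha$. So $\Theta_{\kappa'}\to\Theta_\kappa$ almost surely as
$\kappa'\to\kappa$.

By \eqref{approx} and stationarity, $\tau-T$ converges in law to $\Theta_\kappa$,
uniformly in $|y|\le\eps^{-\eta_0}$. By (H1), each $Y_{\tau_k}$ lies in this
range with probability tending to one. The strong Markov property shows that
$\tau_N-NT$ converges in law to a sum of $N$ independent copies of
$\Theta_\kappa$. Thus $\sigma^2\psi_2\to\Var\Theta_\kappa$. The limit is positive
and finite because $\sigma^2\psi_2\asymp1$. Since $T\sim|\log a|/(2\alpha)$, the
result follows from \eqref{sharp}.
\end{proof}

\begin{proof}[Proof of (i)]
Constants may now depend on $b$. Put $v_*=bV_E/\gamma\in(0,1)$,
$d=(V-v_*)/\eps$, $\gamma_1=\min\{1,\gamma\}$ and
$r_t=(1+t)^2e^{-2\gamma_1t}$. Between spikes $d'=-\gamma d+(V_E-V)Y$. Let $P_t^0$
be the Gaussian semigroup on $\R^2$ for $d'=-\gamma d+(V_E-v_*)Y$, with $Y$
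unreflected.

Let $\Delta_t=e^{-\gamma t}|d_0|+V_E\int_0^te^{-\gamma(t-s)}|Y_s|\,ds$. Jumps are
downward, so $d_t\le\Delta_t$ at all times. At a spike, therefore,
$\Delta_t\ge(1-v_*)/\eps$, while $|d_t|=v_*/\eps$ after the reset. It follows
that $|d_t|\le C\Delta_t$ for all $t$. With $\mathcal W=1+d^2+y^2$ we get
$P_t\mathcal W\le Cr_t\mathcal W+C$, and the same bound holds for $P_t^0$. Extend
$P_t$ to $\R^2$ by setting $P_t(x,\cdot)=P_t(0,\cdot)$ off the state space. This
does not change its nonzero spectrum.

Fix $t\ge1$ and a bounded set of initial states $(d_0,y)$. Use \eqref{split} on
$[t-1,t]$ and condition on $\mathcal G$. For bounded $\xi$ and small $\eps$ there
is neither spike nor reflection on $[0,t]$. By smooth dependence for ODEs,
$\xi\mapsto d_t$ converges in $C^1_{\rm loc}$ to its Gaussian counterpart, which
is affine with positive slope. Hence $P_t(x,\cdot)-P_t^0(x,\cdot)\to0$ in total
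variation, uniformly on bounded sets. Fourth moments are bounded there, so the
same holds with the weight $\mathcal W$. Using the Lyapunov bounds on
$\{\mathcal W\ge1/r_t\}$, we find
$\limsup_{\eps\to0}\|P_t-P_t^0\|\le Cr_t$ on $\cB_{\mathcal W}$.

The measure $P_t^0(x,\cdot)$ is Gaussian. Its mean is linear in $x$ and is
$O(r_t^{1/2}|x|)$. Its covariance is within $O(r_t)$ of the nondegenerate
stationary covariance. Taylor expansion of the density gives
\[
P_t^0=\Pi^{(0)}+P_t^0\Pi^{(1)}+O(r_t)\quad\text{on }\cB_{\mathcal W}.
\]
Here $\Pi^{(0)}$ and $\Pi^{(1)}$ are the orthogonal projections, for the
stationary Gaussian law, onto constants and onto linear functions. On linear
functions $P_t^0$ has the eigenvalues $e^{-t}$ and $e^{-\gamma t}$. For large $t$,
the resolvent of $\Pi^{(0)}+P_t^0\Pi^{(1)}$ is $O(te^{\gamma_1t})=o(1/r_t)$ on
the sets
\[
\{|z-e^{-\gamma_1t}|=e^{-\gamma_1t}/2\}\qquad\text{and}\qquad
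\{|z|\ge2e^{-\gamma_1t},\ |z-1|\ge1/2\}.
\]
So for large fixed $t$ and small $\eps$, the operator $P_t$ has spectrum inside
this circle. Its spectrum in $|z|\ge2e^{-\gamma_1t}$ is one simple eigenvalue,
which must be $1$. For fixed $\eps$ the weights $\mathcal W$ and $1+y^2$ are
equivalent on the state space. Hence $|\lambda_*-\gamma_1|\le(\log2)/t$. Let
$\eps\to0$ and then $t\to\infty$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined the optimal exponent in \eqref{erg} up to constants on the
whole quadrant $\gin,a>0$, and its leading term in three small noise regimes. The
constants in Theorem~\ref{thm:main} depend on $g_L$ and $V_E$, and we have not
tracked that dependence. Nor have we estimated the prefactor in \eqref{erg} in
terms of $(\gin,a)$. Such an estimate would be a natural next step towards using
these rates in the nonlinear model.

\appendix
\section{Gaussian estimates}\label{app}

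\begin{lemma}\label{lem:R}
Let $R$ have the law of $|O|$, and let $t_0\ge0$. The variables
$\max_{[t_0,t_0+1]}R$,
\[
\Xi_2=\sup_{t\ge0}(R_t-|t-t_0|)\qquad\text{and}\qquad
\Xi_3=\sup_{t\ge0}\frac{R_t}{\sqrt{\log(e+t)}}
\]
have Gaussian tails, uniformly in $t_0$. There is an absolute constant $C_1$ such
that
\[
\Xi_1=\sup_{r\ge0}\Big(\int_{\{t\ge0:\,|t-t_0|\le r\}}R_t\,dt-C_1r\Big)
\]
satisfies $\E e^{2\Xi_1}\le C$, uniformly in $t_0$.
\end{lemma}

\begin{proof}
The Borell--TIS inequality gives the bound on unit intervals, and union bounds
give those on $\Xi_2$ and $\Xi_3$. On an interval $I$, the covariance operator of
$O$ has norm at most $2$ and trace at most $|I|$. Hence
$\E\exp(\frac18\int_IO^2)\le e^{C|I|}$, and so $\E\exp(2\int_IR)\le e^{C|I|}$.
For large $C_1$, summing over integer $r$ gives the bound on $\Xi_1$.
\end{proof}

\begin{lemma}\label{lem:Z}
Let $m(q)=\exp(\alpha(\alpha+1)q^2/2)$. For $q,s\ge0$,
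\[
\PP\Big(\max_{[0,s]}Z\ge q\Big)\le\frac{C(1+s)}{m(q)},\qquad
\PP\Big(\max_{[0,s]}Z<q\Big)\le Ce^{-cs/m(q)}.
\]
\end{lemma}

\begin{proof}
The process $Z$ is stationary, Gaussian and $C^1$, with
$\Var Z_0=1/(\alpha(\alpha+1))$ and $\Var Z_0'=1/(\alpha+1)$. By Rice's formula
it upcrosses $q$ at the mean rate $\sqrt\alpha/(2\pi m(q))$. This gives the first
bound.

The covariance of $Z$ decays exponentially. So the limit theorem for maxima of
differentiable stationary Gaussian processes \cite[Section~8.2]{LLR} gives
$\PP(\max_{[0,Km(q)]}Z<q)\to\exp(-K\sqrt\alpha/(2\pi))$ as $q\to\infty$. Using
ergodicity for bounded $q$, we can fix $K$ so that this probability is at most
$1/16$ for all $q\ge0$.

Work in $L^2$ of the invariant law of the Markov process $(Z,Y^{\rm st})$. Its
transition operator $A$ over the time $Km(q)$, with killing on $\{Z\ge q\}$, is a
contraction with $\|A1\|\le1/4$. For Gaussian vectors, maximal correlation equals
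maximal linear correlation \cite{KR}. So the transition operator $A'$ without
killing, over a large fixed time, is within $1/4$ of the projection onto
constants. Thus $\|AA'\|\le1/2$, and iteration gives the second bound.
\end{proof}

\end{document}
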